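\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}


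\begin{document}

\title[Lacunarity and signs of Siegel modular forms]{The optimal exponent for the number of non-zero, positive and negative Fourier coefficients of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how lacunary a Siegel modular form of degree $n$ can be. Every non-singular form, scalar or vector-valued, of integral or half-integral weight and of any level, has non-zero Fourier coefficients in at least $X^{n/2-\eps}$ unimodular classes of determinant up to $X$. For a non-zero cusp form with real coefficients, each sign occurs that often. The exponent $n/2$ is best possible in every degree; the exponent in earlier bounds was at most $1$. The proof rests on an uncertainty principle for Jacobi forms which is uniform in the index. We include applications to the determination of cusp forms and to representation numbers of quadratic forms.
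\end{abstract}

\maketitle

\section{Introduction}
One of the basic questions about a modular form is how many of its Fourier coefficients can vanish. For elliptic cusp forms the answer is essentially known. Let $\mc N_f(X)$ be the number of non-zero coefficients among the first $X$ of a cusp form $f\ne0$ on a congruence subgroup. In integral weight $k\ge2$, Serre \cite[Th\'eor\`eme~17]{serre} showed that
\[
\mc N_f(X)\asymp X(\log X)^{-1/2}\qquad\text{or}\qquad \mc N_f(X)\asymp X,
\]
according as $f$ is or is not a linear combination of CM forms. In half-integral weight one has $\mc N_f(X)\gg X^{1-\eps}$, except on the span of the unary theta series, where $\mc N_f(X)\asymp X^{1/2}$; see Das and Sarkar \cite{das-sarkar}, who obtain the same lower bounds for the number of sign changes. The smallest exponent that occurs in degree one is therefore $1/2$.

In this paper we find the smallest exponent in every degree. Precise definitions are collected in Section~\ref{prelim}.

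\subsection{The lacunarity problem in higher degrees}
Let $F(Z)=\sum_T a_F(T)e(\tr TZ)$ be a Siegel modular form of degree $n\ge2$. Its coefficients repeat themselves along the orbits of a congruence subgroup of $\GL_n(\Z)$, so it is classes of indices that should be counted. Writing $[T]$ for the $\GL_n(\Z)$-class of $T$, we put
\[
\mc N_F(X):=\#\{[T]\mid T>0,\ \det T\le X,\ a_F(T)\ne0\}.
\]
If $F$ is scalar-valued with real coefficients, we define $\mc N_F^{\pm}(X)$ in the same way by the condition $\pm a_F(T)>0$. The number of all available classes is $\asymp X^{(n+1)/2}$. We call $F$ \emph{non-singular} if $a_F(T)\neq0$ for some $T>0$; all non-zero cusp forms are non-singular.

\begin{prob}\label{problem}
What is the largest $\lambda_n$ such that $\mc N_F(X)\ge X^{\lambda_n-o(1)}$ for all non-singular $F$ of degree $n$? What is the corresponding exponent for $\mc N_F^\pm(X)$, when $F\neq0$ runs over the cusp forms with real coefficients?
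\end{prob}

\subsection{Earlier results in degree \texorpdfstring{$n\ge2$}{n>1}}
Saha \cite{saha} proved that a non-zero cusp form of degree $2$ and level one has infinitely many non-zero coefficients of odd square-free discriminant. B\"ocherer and Das \cite{boech-das} extended this to all degrees and to vector-valued forms. Under a condition on the weight, they found $\gg X(\log X)^{-1/2}$ such discriminants up to $X$ when $n$ is odd, and, for cusp forms, $\gg X^{5/8-\eps}$ when $n$ is even. Narahara \cite{narahara} treats prime discriminants on congruence subgroups in odd degree.

Concerning signs, Choie, Gun and Kohnen \cite{cgk} bounded the first sign change. J\"a\"asaari, Lester and Saha \cite{jls} obtained $X^{1-\eps}$ sign changes in degree $2$. Recently Das and Sarkar \cite{das-sarkar} obtained, in level one and again under a condition on the weight, $\gg X(\log X)^{-1/2}$ sign changes for odd $n$ and $\gg X^{1-\eps}$ for even $n$.

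All these counts come from an elliptic modular form attached to one fixed Fourier--Jacobi coefficient of $F$. Such a coefficient sees only $O(X)$ classes, whatever the degree. We are not aware of an earlier lower bound for $\mc N_F(X)$ or $\mc N_F^\pm(X)$, valid for all cusp forms of some degree, with an exponent larger than $1$.

\subsection{Main results}
The answer to both parts of Problem~\ref{problem} is $n/2$.

\begin{thm}[Non-vanishing]\label{thm-support}
Let $F$ be a non-singular Siegel modular form of degree $n\ge2$ on a congruence subgroup, scalar or vector-valued, of integral or half-integral weight. Let $\eps>0$. Then for all $X\ge X_0(F,\eps)$,
\[
\mc N_F(X)\ge X^{\frac n2-\eps}.
\]
This remains true if one counts only the classes with $\det T\ge X^{1-\eps}$ and $\min T\ge X^{1/n-\eps}$.
\end{thm}

\begin{thm}[Signs]\label{thm-signs}
Let $F\ne0$ be a scalar-valued cusp form of degree $n\ge2$ on a congruence subgroup, of integral or half-integral weight, with real Fourier coefficients. Let $\eps>0$. Then for all $X\ge X_0(F,\eps)$,
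\[
\mc N^+_F(X)\ge X^{\frac n2-\eps}\qquad\text{and}\qquad \mc N^-_F(X)\ge X^{\frac n2-\eps}.
\]
The classes may be restricted as in Theorem~\ref{thm-support}.
\end{thm}

\begin{thm}[Optimality]\label{thm-sharp}
For every $n\ge2$ there is a cusp form $\Theta\neq0$ of degree $n$ and weight $n/2+1$ on a congruence subgroup, with integral Fourier coefficients, such that $\mc N_\Theta(X)\ll X^{n/2}$.
\end{thm}

Theorem~\ref{thm-sharp} is a simple observation about classical theta series, see Section~\ref{sec-sharp}. The lower bounds are proved in Sections~\ref{sec-proof} and~\ref{sec-jacobi}, and they rest on two points.

First, we let the index of the Fourier--Jacobi coefficient grow with $X$. Think of $X$ as $L^n$. Restricting a single $T_0>0$ with $a_F(T_0)\ne0$ to hyperplanes produces about $L^{n(n-1)/2}$ inequivalent indices $M\asymp L\cdot1_{n-1}$ whose Fourier--Jacobi coefficient $\phi_M$ is non-zero. Up to a factor $L^\eps$, this is the number of all classes of that size.

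Second, each of these $\phi_M$ has at least about $L^{n/2}$ non-zero coefficients of determinant about $L^n$. This is the square root of the number available, and it follows from an uncertainty principle (Theorem~\ref{thm-jacobi}). A class $[T]$ arises from very few $M$, so the two counts can be multiplied, and their product is $L^{n^2/2}=X^{n/2}$.

Several ingredients are borrowed. The use of indices of size $n-1$, and the passage to a scalar component of $\phi_M$, follow \cite{boech-das} and \cite[Lemma~3.1]{narahara}. Estimates for Jacobi forms that are uniform in the index also drive Pollack's work \cite{pollack} on formal Fourier series. Bounding the size of a support by comparing an $\ell^\infty$-norm with an $\ell^1$-norm is the argument behind the inequality of Donoho and Stark \cite{donoho-stark}, see also \cite{wigderson}. To place the support at the right scale we use a variant of the P\'olya peaks of function theory.

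\subsection{Remarks on the scope of the results}
Unlike \cite{saha,boech-das,jls,das-sarkar}, we do not show that the discriminants we produce are square-free. For $n=2$ our exponent agrees with that of \cite{jls}, and only the generality is new. For $n\ge3$ the exponent is new already in level one.

Optimality refers to the class of all forms of degree $n$; for odd $n$ the extremal example has half-integral weight. For an individual form which is not a combination of theta series of rank $n$, one may expect the exponent $(n+1)/2$. We do not prove this.

\subsection{Applications}
Theorem~\ref{thm-support} shows that a cusp form is determined by its coefficients outside an arbitrary set of classes with counting function $O(X^{n/2-\eps})$. It also gives a lower bound for the number of forms of rank $n$ on which the representation numbers of two quadratic forms differ. See Section~\ref{sec-appl}.

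\section{Notation and setting}\label{prelim}
We write $e(x)=e^{2\pi ix}$ and $A[B]=B^tAB$, and use the principal branch for complex powers. For a positive definite $T$, $\min T$ is its least value on non-zero integral vectors. The notation $M\asymp L\cdot 1_m$ means that all eigenvalues of $M$ are $\asymp L$. Throughout, $m=n-1\ge1$.

\subsection{Siegel modular forms}
We refer to \cite{az,freitag} for the standard facts recalled here. Let $\HH_n$ be the Siegel upper half space and $\Gamma^{(n)}(N)\subset\Sp_n(\Z)$ the principal congruence subgroup of level $N$. Put
\[
\vartheta(Z)=\sum\nolimits_{x\in\Z^n}e(Z[x]),\qquad j(\gamma,Z)=\vartheta(\gamma Z)/\vartheta(Z)\qquad\big(\gamma=\smat ABCD\in\Gamma^{(n)}(4)\big),
\]
so that $j(\gamma,Z)^2=\det(CZ+D)$. Let $k_1\in\frac12\Z_{\ge0}$, and let $(\rho,\mc V)$ be an irreducible polynomial representation of $\GL_n(\CC)$. A Siegel modular form is a holomorphic map $F\colon\HH_n\to\mc V$ such that, for some multiple $N_0$ of $4$,
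\begin{equation}\label{modular}
F(\gamma Z)=j(\gamma,Z)^{2k_1}\rho(CZ+D)F(Z)\qquad(\gamma\in\Gamma^{(n)}(N_0)).
\end{equation}
The scalar-valued forms are those with $\rho$ trivial. The Fourier expansion of $F$ is supported on the $T\ge0$ with $N_0T$ half-integral, and
\begin{equation}\label{unimod}
a_F(T[U])=\rho(U^t)\,a_F(T)\qquad(U\in\SL_n(\Z),\ U\equiv1_n\bmod N_0).
\end{equation}
Since $F$ has moderate growth, there is a $C_0=C_0(F)$ with
\begin{equation}\label{growth}
\|a_F(T)\|\ll_F(1+\tr T)^{C_0}.
\end{equation}
If $F\neq0$ is a scalar-valued cusp form, then $k_1>0$ and $\det(\im Z)^{k_1/2}|F(Z)|$ is bounded.

\subsection{Jacobi forms}\label{sub-jacobi}
Let $M$ be a positive definite integral symmetric matrix of size $m$, let $k\in\frac12\Z_{\ge0}$, and let $N$ be an even square. We put
\[
q=\det M,\qquad\kappa=k-m/2,\qquad\mc R=\Z^m/NM\Z^m,
\]
so that $\#\mc R=N^mq$. For $\gamma=\smat{*}{*}{c}{d}\in\SL_2(\Z)$ and a function $\phi$ on $\HH_1\times\CC^m$, define
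\[
(\phi|\gamma)(\tau,z)=(c\tau+d)^{-k}\,e\Big(-\frac{cM[z]}{c\tau+d}\Big)\,\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big).
\]
One has $\phi|(\gamma_1\gamma_2)=\pm(\phi|\gamma_1)|\gamma_2$. We need only a part of the usual definition of Jacobi forms \cite{ez,ziegler}. By a \emph{Jacobi form of weight $k$, index $M$ and level $N$} we mean a holomorphic function
\[
\phi(\tau,z)=\sum_{r\in\Z^m}\ \sum_{\substack{\delta\ge0\\ \delta+M^{-1}[r]\in\Z}}a(r,\delta)\,e\big((\delta+M^{-1}[r])\tau+2r^tz\big)
\]
with the following two properties.
\begin{itemize}
\item[(J1)] $a(r,\delta)$ depends only on $\delta$ and on the class of $r$ in $\mc R$.
\item[(J2)] $\phi|\gamma=\phi$ whenever $\gamma\in\Gamma_1(N)$, $d>0$ and $c$ is a non-zero square.
\end{itemize}
A \emph{pair} is an $(r,\delta)$ with $r\in\mc R$, $\delta\geq0$ and $\delta+M^{-1}[r]\in\Z$. Note that $q\delta$ is then an integer. We set $a(r,\delta)=0$ for $\delta<0$.

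Two formulae will be used repeatedly. Let $\gamma=\smat{\bar d}{*}{c}{d}\in\SL_2(\Z)$ with $c>0$, and let $y>0$, $u\in\R^m$. At $\tau=-d/c+iy$ we have $c\tau+d=icy$ and $\gamma\tau=\bar d/c+i/(c^2y)$. Completing the square in $u$ gives
\begin{multline}\label{gauss1}
(\phi|\gamma)\Big(-\frac dc+iy,u\Big)=(icy)^{-k}\sum_{s\in\Z^m}\sum_\eta a(s,\eta)\,e\Big(\frac{\bar d(\eta+M^{-1}[s])}c\Big)\\
\times\exp\Big(-\frac{2\pi\eta}{c^2y}-\frac{2\pi}yM\Big[u-\frac{M^{-1}s}c\Big]\Big).
\end{multline}
The series converges absolutely, and locally uniformly in $u$. Secondly, for $r,w\in\R^m$,
\begin{equation}\label{gauss2}
\int_{\R^m}\exp\Big(-\frac{2\pi}yM[u-w]\Big)e(-2r^tu)\,du=\Big(\frac y2\Big)^{m/2}q^{-1/2}\,e^{-2\pi yM^{-1}[r]}\,e(-2r^tw).
\end{equation}

\subsection{Fourier--Jacobi coefficients}\label{sub-fj}
Let $F$ satisfy \eqref{modular}. From now on we replace $F(Z)$ by $F(N_0^2Z)$, and we put $N=N_0^4$. This multiplies all indices $T$ by $N_0^2$, so they become integral matrices. It affects neither Theorems~\ref{thm-support} and~\ref{thm-signs} nor \eqref{unimod} and \eqref{growth}.

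We realize $\rho$ over $\Q$ and fix a lattice in $\mc V^*$ stable under $\SL_n(\Z)$. In this lattice we choose a non-zero eigenvector $\ell$ for the lower triangular matrices. Then, for some integer $k_2\ge0$,
\begin{equation}\label{ell}
\ell\circ\rho\pmat{1_m}{0}{x^t}{t}=t^{k_2}\,\ell\qquad(x\in\CC^m,\ t\in\CC^\times).
\end{equation}
In the scalar case we take $\ell$ to be the identity, and $k_2=0$. Put $k=k_1+k_2$ and write
\[
\ell\circ F\pmat Wz{z^t}\tau=\sum_M\phi_M(\tau,z)\,e(\tr MW)\qquad(W\in\HH_m).
\]
For $M>0$ the coefficients of $\phi_M$ are $a(r,\delta)=\ell\big(a_F(T(M,r,\delta))\big)$, where
\begin{equation}\label{Tmat}
T(M,r,\delta)=\pmat Mr{r^t}{\delta+M^{-1}[r]},\qquad\det T(M,r,\delta)=q\delta.
\end{equation}

\begin{lem}
For $M>0$, $\phi_M$ is a Jacobi form of weight $k$, index $M$ and level $N$.
\end{lem}

\begin{proof}
Property (J1) follows from \eqref{unimod} and \eqref{ell} with $U=\smat{1_m}{N\lambda}01$, $\lambda\in\Z^m$.

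Let $\iota\colon\SL_2\to\Sp_n$ be the embedding belonging to the variable $\tau$. For $\gamma=\smat abcd$, the automorphy matrix of $\iota(\gamma)$ is $\smat{1_m}0{cz^t}{c\tau+d}$, and
\[
\iota(\gamma)\pmat Wz{z^t}\tau=\pmat{W-czz^t/(c\tau+d)}{z/(c\tau+d)}{z^t/(c\tau+d)}{\gamma\tau}.
\]
If $\gamma$ is as in (J2), then $N_0^2\,\iota(\gamma)Z=\iota(\gamma')(N_0^2Z)$ with $\gamma'=\smat a{N_0^2b}{c/N_0^2}d\equiv1_2\bmod N_0$. The factor $j(\iota(\gamma'),N_0^2Z)$ is a holomorphic square root of $c\tau+d$. On putting $z=0$ it becomes the classical theta multiplier \cite{shimura}. This equals $(c\tau+d)^{1/2}$, because $c/N_0^2$ is a square, $d>0$ and $d\equiv1\bmod4$. Now (J2) follows from \eqref{modular} and \eqref{ell} by comparing the coefficients of $e(\tr MW)$.
\end{proof}

\section{Proof of Theorems~\ref{thm-support} and~\ref{thm-signs}: the lower bounds}\label{sec-proof}
The analytic input is the following result on Jacobi forms.

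\begin{thm}[Uncertainty principle]\label{thm-jacobi}
Fix $m,k,N$, a constant $C\ge1$ and $0<\eps<1/4$, and let $L$ be large in terms of these. Let $\phi$ be a Jacobi form of weight $k$, index $M$ and level $N$ such that
\begin{itemize}
\item[(i)] $q\le L^C$, and $|a(r,\delta)|\le(L+\delta)^C$ for all pairs;
\item[(ii)] $|a(r_0,\delta_0)|\ge L^{-C}$ for some pair with $0<\delta_0\le L^{-1/C}$.
\end{itemize}
Then $a(r,\delta)\ne0$ for $\gg q^{1/2}L^{1/2-\eps}$ pairs with $L^{1-2\eps}\le\delta\le L^{1+2\eps}$. If moreover the coefficients are real and
\begin{itemize}
\item[(iii)] $\big|\sum_{r\in\mc R}\sum_\delta a(r,\delta)e^{-2\pi\delta/y}\big|\le(Ly)^Ce^{-y/C}$ for all $y\ge1$,
\end{itemize}
then the same bound holds for the number of such pairs with $a(r,\delta)>0$, and for the number with $a(r,\delta)<0$. The implied constants depend only on $m,k,N,C,\eps$.
\end{thm}

We postpone the proof to Section~\ref{sec-jacobi} and first deduce the main theorems. In this section $F$ is non-singular and normalized as in Subsection~\ref{sub-fj}, and implied constants may depend on $F$ and $\eps$.

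We shall use the following elementary fact. Let $U\in\GL_n(\Z)$, and let $\xi^t$ be the last row of $U^{-1}$. Then the first $m$ columns of $U$ form a basis of the lattice $\xi^\perp\subset\Z^n$. For $T>0$, the upper left $m\times m$ block $M$ of $T[U]$ is thus a Gram matrix of $T$ on $\xi^\perp$, and by Cramer's rule
\begin{equation}\label{adj}
\det M=T^\#[\xi],\qquad\text{where }T^\#=\det(T)\,T^{-1}.
\end{equation}

\subsection{Many non-zero Fourier--Jacobi coefficients}

\begin{lem}\label{lem-embed}
Let $T_0$ and $M$ be positive definite integral matrices of sizes $n$ and $m$, and let $q=\det M$. The number of primitive $\xi\in\Z^n$ such that $T_0$ restricted to $\xi^\perp$ is equivalent to $M$ is $\ll_{T_0,\eps}q^\eps$.
\end{lem}

Bounds of this kind are well known; see for instance the appendix of \cite{kwy}. We include the short proof.

\begin{proof}
Put $D=\det T_0$ and $\mc A=\Z^m/M\Z^m$, and fix representatives for $\mc A$. For each $\xi$ in question there is a $U\in\GL_n(\Z)$ such that $\xi^t$ is the last row of $U^{-1}$ and $T_0[U]=T(M,r,D/q)$, with $r$ one of the representatives. The vector $r$ determines $U$ up to an automorphism of $T_0$. It therefore suffices to count the $r\in\mc A$ with
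\[
b(r,r)=-D/q\quad\text{in }\Q/\Z,\qquad\text{where }b(r,s)=r^tM^{-1}s.
\]
Fix one solution $r_1$. Its order is a multiple of the order $q'=q/(q,D)$ of $b(r_1,r_1)$. Hence the index of $\langle r_1\rangle$ in $\mc A$ divides $D$, and any solution $r$ satisfies $Dr=xr_1$ for some $x\bmod q$. Applying $b$, we get $x^2\equiv D^2\bmod q'$. This leaves $\ll_{D,\eps}q^\eps$ values of $x$, and each of them gives at most $D^m$ values of $r$.
\end{proof}

\begin{prop}\label{prop-indices}
For every large $L$ there is a set $\mc M$ of $\gg L^{mn/2-\eps}$ pairwise $\GL_m(\Z)$-inequivalent matrices $M\asymp L\cdot1_m$ such that each $\phi_M$ $(M\in\mc M)$ has a coefficient with
\[
|a(r_0,\delta_0)|\gg1,\qquad\delta_0\asymp L^{-m}.
\]
\end{prop}

\begin{proof}
Put $B=L^{m/2}$, and let $e_n$ be the last standard basis vector. There are $\gg B^n$ primitive $\xi\in\Z^n$ with $\xi\equiv e_n\bmod N$ and $|\xi|\le B$. We discard those for which $\xi^\perp$ contains a non-zero vector of length at most $\beta L^{1/2}$, where $0<\beta<1$.

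To count the discarded $\xi$, let $x$ be primitive with $|x|\le\beta L^{1/2}$. The lattice $x^\perp$ has covolume $|x|$. It contains $m$ independent vectors of the form $x_ie_j-x_je_i$, whose lengths are at most $|x|\le B$. So it has $\ll B^m/|x|$ points of length at most $B$. Summing over $x$, we see that $\ll B^m(\beta L^{1/2})^m=\beta^mB^n$ vectors $\xi$ are discarded. We fix $\beta$ so small that $\gg B^n$ remain. For each remaining $\xi$ the lattice $\xi^\perp$ has covolume at most $L^{m/2}$ and no non-zero vector shorter than $\beta L^{1/2}$. A reduced basis of it therefore has Gram matrix $\asymp L\cdot1_m$.

Next we attach to $\xi$ a matrix $U_\xi\in\SL_n(\Z)$ with $U_\xi\equiv1_n\bmod N$, such that $\xi^t$ is the last row of $U_\xi^{-1}$. Take $U_1\in\SL_n(\Z)$ with last row $\xi^t$. As $\SL_m(\Z)\to\SL_m(\Z/N\Z)$ is onto, there is a $U_2\in\SL_n(\Z)$ with last row $e_n^t$ and $U_2\equiv U_1\bmod N$. Then $U_\xi=U_1^{-1}U_2$ will do. We may still multiply $U_\xi$ on the right by $\smat{U'}001$ with $U'\in\SL_m(\Z)$, $U'\equiv1_m\bmod N$. In this way we arrange that its first $m$ columns differ from a reduced basis of $\xi^\perp$ by a matrix from a fixed finite set. Their Gram matrix is then $\asymp L\cdot1_m$ as well.

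Congruence subgroups of $\SL_n(\Z)$ are Zariski dense, and $\rho$ is irreducible on $\SL_n$. Since $F$ is non-singular, \eqref{unimod} shows that there are finitely many $T_i>0$ such that the $a_F(T_i)$ span $\mc V$. The functional $\ell\circ\rho(U_\xi^t)$ is a non-zero element of a fixed lattice, so
\[
\max_i\big|\ell\big(a_F(T_i[U_\xi])\big)\big|=\max_i\big|\ell\big(\rho(U_\xi^t)a_F(T_i)\big)\big|\gg1.
\]
One of the $T_i$, which we call $T_0$, attains this maximum for $\gg B^n$ of our $\xi$. For these $\xi$, write $T_0[U_\xi]=T(M_\xi,r_0,\delta_0)$. Then $M_\xi\asymp L\cdot1_m$ and $\delta_0=\det T_0/\det M_\xi\asymp L^{-m}$. By Lemma~\ref{lem-embed}, each class contains $M_\xi$ for only $\ll L^\eps$ vectors $\xi$. We let $\mc M$ consist of one $M_\xi$ from each class that occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-support}}\label{sub-count}
Let $\eps$ be small and $L$ large, and let $M\in\mc M$. Then $q\asymp L^m$. Every class in $\mc R$ has a representative $r\in NM[0,1)^m$, and for it $M^{-1}[r]\ll L$. So \eqref{growth} gives $a(r,\delta)\ll(L+\delta)^{C_0}$. Together with Proposition~\ref{prop-indices}, this shows that $\phi_M$ satisfies (i) and (ii) of Theorem~\ref{thm-jacobi}, with $C$ depending only on $F$. We obtain
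\begin{equation}\label{triples}
\gg L^{\frac{mn}2-\eps}\cdot L^{\frac n2-\eps}=L^{\frac{n^2}2-2\eps}
\end{equation}
triples $(M,r,\delta)$ with $M\in\mc M$, $r\in\mc R$ and $L^{1-2\eps}\le\delta\le L^{1+2\eps}$, for which $T=T(M,r,\delta)$ has $a_F(T)\ne0$. For $x\in\Z^m$ and $x_n\in\Z$, the value of $T$ at $(x,x_n)$ is $M[x+x_nM^{-1}r]+\delta x_n^2$. Hence
\begin{equation}\label{shape}
\min T\ge L^{1-2\eps},\qquad L^{n-3\eps}\le\det T\le L^{n+3\eps}.
\end{equation}

We claim that each class $[T]$ comes from only $\ll L^{mn\eps}$ triples. Fix $T$ satisfying \eqref{shape}. Suppose that a triple has the matrix $T[U]$, and let $\xi^t$ be the last row of $U^{-1}$. By \eqref{adj} we have $T^\#[\xi]\ll L^m$. On the other hand, \eqref{adj} and Hermite's inequality give
\[
\min T^\#\gg(\min T)^m\ge L^{m-2m\eps}.
\]
By a packing argument there are only $\ll L^{mn\eps}$ possible $\xi$.

Given $\xi$, the class of $M$ is determined, and hence so is $M\in\mc M$. The first $m$ columns of $U$ are then determined up to an automorphism of $M$, and there are $O_n(1)$ of these. The last column of $U$ is determined modulo $\xi^\perp$, and this freedom changes $r$ only by an element of $M\Z^m$. Finally, $\delta=\det T/\det M$. So each $\xi$ accounts for $O_n(N^m)$ triples, which proves the claim.

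By \eqref{triples} we have found $\gg L^{n^2/2-(mn+2)\eps}$ classes satisfying \eqref{shape}. Taking $L=X^{1/(n+3\eps)}$ and renaming $\eps$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm-signs}}
The next lemma shows that, for a scalar-valued cusp form, the $\phi_M$ with $M\in\mc M$ also satisfy (iii) of Theorem~\ref{thm-jacobi}, after enlarging $C$. The count \eqref{triples} then holds for the triples with $a_F(T)>0$, and for those with $a_F(T)<0$. The rest of Subsection~\ref{sub-count} applies unchanged to each sign.

\begin{lem}
Let $F\neq0$ be a scalar-valued cusp form. For all $M>0$ and $y\ge1$, the coefficients of $\phi_M$ satisfy
\[
\sum_{s\in\mc R}\sum_\eta a(s,\eta)e^{-2\pi\eta/y}\ll_F q^{(k+1)/2}\,y^\kappa\,e^{-\pi y/N}.
\]
\end{lem}

\begin{proof}
Let $S=\smat0{-1}10$, and put
\[
\psi=\phi_M|S,\qquad\psi_0(\tau)=\int_{[0,N]^m}\psi(\tau,u)\,du.
\]
Then $\psi$ is the $M$-th Fourier--Jacobi coefficient of $G(Z)=\tau^{-k}F(\iota(S)Z)$, and $\det(\im Z)^{k/2}|G(Z)|$ is bounded. Computing this coefficient at $\im W=M^{-1}$ and $z=u\in\R^m$, we find $\psi_0(\tau)\ll(q/\im\tau)^{k/2}$.

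Since $S\smat1{-N}01=\smat10N1S$, property (J2) shows that $\psi_0$ has period $2N$. It is thus a holomorphic function of $e(\tau/2N)$ on the unit disc, and it vanishes at the origin because $k>0$. By the Schwarz lemma, $\psi_0(iy)\ll q^{k/2}e^{-\pi y/N}$ for $y\ge1$.

Now apply \eqref{gauss1} with $\gamma=S$. Replacing $s$ by $s+NM\lambda$ moves the centre of the Gaussian by $N\lambda$. By (J1) the integral defining $\psi_0$ therefore unfolds to $\R^m$, and \eqref{gauss2} gives
\[
\psi_0(iy)=(iy)^{-k}\Big(\frac y2\Big)^{m/2}q^{-1/2}\sum_{s\in\mc R}\sum_\eta a(s,\eta)e^{-2\pi\eta/y}.
\]
This proves the lemma, and with it Theorem~\ref{thm-signs}.
\end{proof}

\section{Jacobi forms of large index: proof of Theorem~\ref{thm-jacobi}}\label{sec-jacobi}

\subsection{A summation inequality}
We begin with a formula of Voronoi type. The modulus is taken to be a square, so that the theta multiplier is trivial, the exponential sums are elementary, and the singular coefficients drop out of the dual sum.

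To a finite sequence of real numbers $\alpha_1,\alpha_2,\dots$ we attach the functions
\begin{equation}\label{fg}
f(x)=\sum\nolimits_j\alpha_j\,j^{-\kappa}e^{-2\pi x/j},\qquad g(x)=\sum\nolimits_j\alpha_j\,e^{-2\pi jx}.
\end{equation}

\begin{prop}\label{prop-voronoi}
Let $\phi$ be a Jacobi form of weight $k$, index $M$ and level $N$, and let $(r,\delta)$ be a pair with $\delta>0$. Let $p$ be a prime dividing none of the integers $N$, $q$, $q\delta$, and put $c=Np^2$. Then for all $f,g$ as in \eqref{fg} and all $V>0$,
\begin{equation}\label{voronoi}
V^\kappa\,\Big|\sum_{h\in p\Z}R(h)\,a(r,\delta+h)\,f\Big(\frac{V(\delta+h)}c\Big)\Big|
\le\frac2{(p-1)\sqrt q}\sum_{s\in\mc R}\sum_{\eta>0}\Big|a(s,\eta)\,g\Big(\frac\eta{cV}\Big)\Big|.
\end{equation}
Here $R(0)=1$, $|R(h)|=1$ if $p^2\mid h$, and $|R(h)|=1/(p-1)$ for the other $h\in p\Z$.
\end{prop}

\begin{proof}
Fix representatives in $\Z^m$ for the classes of $\mc R$. Let $d$ run over the $p(p-1)$ integers $0<d<c$ with $d\equiv1\bmod N$ and $p\nmid d$. For each of them choose $\gamma=\smat{\bar d}*cd\in\SL_2(\Z)$. Then $\gamma\in\Gamma_1(N)$, and $\phi|\gamma=\phi$ by (J2).

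We multiply \eqref{gauss1} by $e(-2r^tu)$ and integrate over $u\in[0,1]^m$. On the right we write the summation variable as $s+NM(\lambda+p^2\mu)$, with $s\in\mc R$, $\lambda\in\Z^m/p^2\Z^m$ and $\mu\in\Z^m$. The centre of the Gaussian is then $M^{-1}s/c+\lambda/p^2+\mu$. With $t'=\eta+M^{-1}[s]$, the exponential with denominator $c$ becomes
\[
e\Big(\frac{\bar dt'}c\Big)\,e\Big(\frac{\bar d(2s^t\lambda+NM[\lambda])}{p^2}\Big),
\]
which is independent of $\mu$. So the sum over $\mu$ unfolds the integral to $\R^m$. We apply \eqref{gauss2}, cancel the factor $e^{-2\pi yM^{-1}[r]}$ on both sides, and put $y=v/c$. With $t=\delta+M^{-1}[r]$, the result is
\begin{multline}\label{one-d}
v^\kappa\sum_{h\in\Z}a(r,\delta+h)\,e\Big(-\frac{d(t+h)}c\Big)e^{-2\pi v(\delta+h)/c}\\
=\frac{i^{-k}}{(2N)^{m/2}\sqrt q}\sum_{s\in\mc R}\sum_{\eta\ge0}a(s,\eta)\,e^{-2\pi\eta/(cv)}\,e\Big(\frac{\bar dt'-2r^tM^{-1}s}c\Big)\,\mc G_d(s),
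\end{multline}
where
\[
\mc G_d(s)=p^{-m}\sum_{\lambda\bmod p^2}e\Big(\frac{\bar dNM[\lambda]+2(\bar ds-r)^t\lambda}{p^2}\Big).
\]

For a $p$-integral rational number $x$, let $e_*(x)=e(x'/p^2)$, where $x'\in\Z$ and $x'\equiv x\bmod p^2$. The prime $p$ is odd and $\bar dNM$ is invertible modulo $p$. Hence $\sum_\lambda e_*(\bar dNM[\lambda])=p^m$, and completing the square gives
\[
\mc G_d(s)=e_*\Big(-\frac{\bar dM^{-1}[s]-2r^tM^{-1}s+dM^{-1}[r]}N\Big).
\]

Now multiply \eqref{one-d} by $e(dt/c)$ and average over $d$. On the left, the term $h$ acquires the factor $R(h)$, defined as the average of $e(-dh/c)$. Up to a root of unity this is the Ramanujan sum modulo $p^2$ divided by $p(p-1)$. So it vanishes unless $p\mid h$, and it has the stated values.

On the right we use $d\equiv\bar d\equiv1\bmod N$. By the Chinese remainder theorem, $e((\bar dt'+dt)/c)$ equals $e_*((\bar dt'+dt)/N)$ times a root of unity independent of $d$. Combining this with $\mc G_d(s)$, we see that the term $(s,\eta)$ acquires, up to a factor of modulus one, the normalized Kloosterman sum
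\[
\frac1{p(p-1)}\sum_{d\in(\Z/p^2\Z)^\times}e_*\Big(\frac{d\delta+\bar d\eta}N\Big).
\]
Replacing $d$ by $d(1+px)$ and averaging over $x\bmod p$ shows that only the $d$ with $d^2\delta\equiv\eta\bmod p$ contribute. As $\delta$ is a $p$-adic unit, there are at most $2p$ such $d$, and none if $\eta=0$. So this factor is at most $2/(p-1)$ in absolute value, and it vanishes for $\eta=0$.

None of these factors depends on $v$. We put $v=V/j$, multiply by $\alpha_j$, sum over $j$ and take absolute values. This gives \eqref{voronoi}.
\end{proof}

\subsection{The test functions}
From now on the hypotheses (i) and (ii) of Theorem~\ref{thm-jacobi} are in force, and implied constants may depend on $m,k,N,C,\eps$. Put $\omega(x)=\max(x,1/x)$ for $x>0$, so that $\omega(xx')\le\omega(x)\omega(x')$. For fixed $s\in\mc R$, the numbers $\eta$ such that $(s,\eta)$ is a pair lie in one class modulo $1$. Hence
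\begin{equation}\label{omega-sum}
\sum_{s\in\mc R}\sum_{\eta>0}\omega(\eta/H)^{-2}\ll qH\qquad(H\ge1).
\end{equation}
We fix, in this order, the constants
\[
C_1=|\kappa|+C(m+2)+1,\qquad A=C+\frac{C+C_1+1}\eps,\qquad J=\Big\lceil A+2+\frac{C+2}\eps\Big\rceil.
\]

We use two choices in \eqref{fg}. The first, $(f_1,g_1)$, is defined by
\[
g_1(x)=e^{-2\pi x}(1-e^{-2\pi x})^J,\qquad\text{so that}\quad0<g_1(x)\ll\omega(x)^{-J}\quad(x>0).
\]
Put $\sigma=\kappa+m>0$. Then
\[
(-2\pi)^{-m}f_1^{(m)}(0)=\sum\nolimits_j\alpha_jj^{-\sigma}=\frac{(2\pi)^\sigma}{\Gamma(\sigma)}\int_0^\infty g_1(x)x^{\sigma-1}dx>0.
\]
So the order of $f_1$ at $0$ is at most $m$, however large $J$ is, and
\begin{equation}\label{f1}
|f_1(x)|\gg x^m\qquad\text{for all sufficiently small }x>0.
\end{equation}

For the second choice, $(f_2,g_2)$, we take $(\alpha_1,\dots,\alpha_{2J+1})\neq0$ such that both functions vanish at $0$ to order at least $J$. This is possible since it imposes only $2J$ linear conditions. Then $g_2$ is a polynomial in $w=e^{-2\pi x}$ which is divisible by $w(1-w)^J$. Therefore
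\begin{equation}\label{f2}
f_2(x)\ll\omega(x)^{-J},\qquad g_2(x)\ll g_1(x)\qquad(x>0).
\end{equation}
For large $x$ a single exponential dominates in $f_2$. We can thus fix $x_0>0$ such that $f_2$ has no zero in $[x_0,4x_0]$.

\subsection{Locating a peak}
The next lemma produces a coefficient near the scale $L$ which dominates all the others, up to a polynomial factor in the ratio of the scales.

\begin{lem}\label{lem-peak}
There is a pair $(r_*,\delta_*)$ with $L^{1-\eps}\le\delta_*\le L^{1+\eps}$ such that $a_*:=|a(r_*,\delta_*)|\gg L^{-C_1}$ and
\begin{equation}\label{peak}
|a(s,\eta)|\le a_*\,\omega(\eta/\delta_*)^A\qquad\text{for all pairs with }\eta>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi$ be the supremum of $|a(s,\eta)|\,\omega(\eta/L)^{-A}$ over the pairs with $\eta>0$. Since $\eta\in q^{-1}\Z$ and $A>C$, hypothesis (i) shows that it is attained, say at $(r_*,\delta_*)$. Then $a_*\ge\Psi$, and \eqref{peak} follows from $\omega(\eta/L)\le\omega(\eta/\delta_*)\,\omega(\delta_*/L)$.

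To bound $\Psi$ from below, we apply Proposition~\ref{prop-voronoi} to the pair $(r_0,\delta_0)$ of (ii). The integers $N,q,q\delta_0$ are at most $L^C$, so they have $O(1)$ prime factors in $[L^{1/4},2L^{1/4}]$. We can therefore choose an admissible prime $p$ in this interval. We take $(f,g)=(f_1,g_1)$ and $V=c=Np^2$, so that $cV\asymp L$.

Since $L^{-C}\le1/q\le\delta_0\le L^{-1/C}$, it follows from \eqref{f1} that the term $h=0$ of the sum on the left of \eqref{voronoi} is $\gg L^{-C(m+1)}$. All other non-zero terms have $h\ge p$. As $f_1$ decays exponentially, (i) shows that they contribute $O(\exp(-L^{1/5}))$. By \eqref{omega-sum} and $J\ge A+2$, the right side of \eqref{voronoi} is $\ll\Psi qL\le\Psi L^{C+1}$. Since $V^\kappa\gg L^{-|\kappa|}$, we conclude that $\Psi\gg L^{-C_1}$.

Finally, (i) gives $a_*\le(2L)^C\omega(\delta_*/L)^C$, and hence
\[
L^{-C_1}\ll\Psi\ll L^C\,\omega(\delta_*/L)^{C-A}.
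\]
By the choice of $A$, this forces $\omega(\delta_*/L)\le L^\eps$ for large $L$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm-jacobi}}
We apply Proposition~\ref{prop-voronoi} a second time, now to $(r_*,\delta_*)$ and $(f_2,g_2)$. Let $V>4Nx_0$ be a constant, to be chosen shortly, and put $P=(V\delta_*/4Nx_0)^{1/2}$. As before, for large $L$ there is an admissible prime $p\in[P,2P]$. With $c=Np^2$ we then have
\[
x_0\le V\delta_*/c\le4x_0,\qquad p^2\asymp V\delta_*,\qquad p^2>\delta_*.
\]

The term $h=0$ of the sum on the left of \eqref{voronoi} is $\gg a_*$. By \eqref{f2} and \eqref{peak}, a term with $\delta_*+h>0$ is $\ll a_*|R(h)|\,\omega(1+h/\delta_*)^{-2}$, and the terms with $\delta_*+h\le0$ vanish. The terms with $p^2\nmid h$ therefore contribute
\[
\ll\frac{a_*}p\Big(1+\frac{\delta_*}p\Big)\ll a_*\Big(\frac1p+\frac1V\Big).
\]
The non-zero terms with $p^2\mid h$ and $h\ne0$ have $h>0$, and they contribute
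\[
\ll a_*\sum_{\nu\ge1}\Big(\frac{\delta_*}{\nu p^2}\Big)^2\ll\frac{a_*}{V^2}.
\]
The implied constants so far are independent of $V$. We fix $V$ so large that the term $h=0$ dominates for all large $L$. Put $H=cV$, so that $H\asymp\delta_*$. From \eqref{voronoi} and \eqref{f2} we get
\begin{equation}\label{ell1}
\sum_{s\in\mc R}\sum_{\eta>0}|a(s,\eta)|\,g_1(\eta/H)\gg a_*\sqrt{q\delta_*}.
\end{equation}

By \eqref{peak}, each term in \eqref{ell1} is $\ll a_*\,\omega(\eta/\delta_*)^{A-J}\le a_*$. Let $\mc W$ be the set of pairs with $\eta>0$ and $\omega(\eta/\delta_*)\le L^\eps$; they satisfy $L^{1-2\eps}\le\eta\le L^{1+2\eps}$. By \eqref{omega-sum} and the choice of $J$, the pairs outside $\mc W$ contribute
\begin{equation}\label{tail}
\ll a_*L^{-\eps(J-A-2)}q\delta_*\ll a_*.
\end{equation}
So \eqref{ell1} remains valid when the sum is restricted to $\mc W$. As each term is $\ll a_*$, the number of non-zero terms in $\mc W$ is
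\[
\gg\sqrt{q\delta_*}\ge q^{1/2}L^{1/2-\eps}.
\]
This is the first assertion.

Suppose now that the coefficients are real and that (iii) holds. The function $g_1(\eta/H)$ is a fixed linear combination of the $e^{-2\pi\eta/y}$ with $y=H/j$ and $1\le j\le J+1$. All these $y$ exceed $L^{1/2}$. By (iii), the sum in \eqref{ell1} taken without absolute values is smaller than any fixed power of $1/L$, and in particular it is $\ll a_*$. In view of \eqref{tail},
\[
\sum_{(s,\eta)\in\mc W}a(s,\eta)\,g_1(\eta/H)\ll a_*,\qquad\text{whereas}\qquad\sum_{(s,\eta)\in\mc W}|a(s,\eta)|\,g_1(\eta/H)\gg a_*\sqrt{q\delta_*}.
\]
Since $g_1>0$, the pairs with $a(s,\eta)>0$ and those with $a(s,\eta)<0$ each contribute $\gg a_*\sqrt{q\delta_*}$ to the second sum. There are therefore $\gg\sqrt{q\delta_*}$ pairs of each kind. \qed

\section{Proof of Theorem~\ref{thm-sharp}: the upper bound}\label{sec-sharp}
Consider the theta series
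\[
\Theta(Z)=\sum_{\substack{G\in M_n(\Z)\\ G\equiv1_n\bmod3}}\det(G)\,e(\tr G^tGZ).
\]
The polynomial $\det(G)$ is linear in each row, hence pluriharmonic, and it vanishes on singular matrices. By the classical transformation theory of such series (see \cite{az,freitag}), $\Theta$ is a cusp form of weight $n/2+1$ on a congruence subgroup. Its coefficients are integers. The only orthogonal matrix in the range of summation is $1_n$, so $a_\Theta(1_n)=1$ and $\Theta\neq0$.

If $a_\Theta(T)\ne0$ and $\det T\le X$, then $T=G^tG$, where the lattice $G\Z^n$ has index at most $Y=X^{1/2}$ in $\Z^n$. The class $[T]$ depends only on this lattice. Counting Hermite normal forms, and summing over $d_n$ first, we get
\[
\mc N_\Theta(X)\le\sum_{d_1\cdots d_n\le Y}d_2d_3^2\cdots d_n^{n-1}\le Y^n\prod_{i=1}^{n-1}\sum_{d_i\ge1}d_i^{\,i-1-n}\ll X^{n/2}.
\]
This proves the theorem. \qed

\begin{rmk}
The same count shows that the exponent $n/2$ is attained in level one. For $8\mid n$, take the theta series of degree $n$ of an even unimodular lattice of rank $n$; it is non-singular, though not cuspidal. For $n=24$, the Leech lattice with the coefficient $\det(G)$ gives Freitag's cusp form of weight $13$, which is non-zero because this lattice has no automorphism of determinant $-1$.
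\end{rmk}

\section{Applications}\label{sec-appl}

\begin{cor}[Determination of cusp forms]
Let $n\ge2$ and $\eps>0$. Let $\mc E$ be any set of classes of positive definite rational matrices of size $n$ which, for arbitrarily large values of $X$, has at most $X^{n/2-\eps}$ members of determinant up to $X$. Two cusp forms of degree $n$ and of the same weight, on any congruence subgroups, are equal if their Fourier coefficients agree at all $T$ with $[T]\notin\mc E$.
\end{cor}

\begin{proof}
Otherwise their difference is non-singular, and Theorem~\ref{thm-support} with $\eps/2$ in place of $\eps$ gives a contradiction.
\end{proof}

By Theorem~\ref{thm-sharp}, the conclusion fails for a suitable set $\mc E$ with $O(X^{n/2})$ members.

For a positive definite integral matrix $S$, let $r(S,T)$ be the number of integral matrices $G$ with $S[G]=T$.

\begin{cor}[Representation numbers]
Let $S_1,S_2$ be positive definite integral matrices of the same size. Suppose that $r(S_1,T_0)\ne r(S_2,T_0)$ for some $T_0>0$ of size $n\ge2$. Then for every $\eps>0$ and all large $X$, one has $r(S_1,T)\ne r(S_2,T)$ for at least $X^{n/2-\eps}$ classes of $T>0$ of size $n$ with $\det T\le X$.

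If $S_1,S_2$ are even unimodular and their theta series agree in degree $n-1$, then each of the inequalities $r(S_1,T)>r(S_2,T)$ and $r(S_1,T)<r(S_2,T)$ holds for at least $X^{n/2-\eps}$ such classes.
\end{cor}

\begin{proof}
The difference of the two theta series of degree $n$ is a non-singular modular form, so Theorem~\ref{thm-support} applies. Under the additional hypothesis the difference has level one and is annihilated by Siegel's $\Phi$-operator. It is then a cusp form, and Theorem~\ref{thm-signs} applies.
\end{proof}

\end{document}
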